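\documentclass[aps,prl,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ui}{\text{i}}
\newcommand{\ue}{\text{e}}
\newcommand{\ud}{\text{d}}
\newcommand{\Uc}{U_{\text{c}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Quantum Localizing Transition of a Partial Barrier with Arbitrary Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum transport through a partial barrier between two chaotic regions is known numerically to follow the curve $\Lambda/(1+\Lambda)$, where $\Lambda=\Phi/h$ is the classical flux in units of Planck's constant. We solve the underlying random matrix model for an arbitrary barrier, including partially open and tunneling channels. Among all barriers of total transmission $g$, the transmitted weight is proved to be at least $g/(1+g)$. The excess is bounded from both sides by the partition noise of the barrier. Quantizing a sinusoidal turnstile then gives a parameter-free transition curve for all real $\Lambda$. It is strictly increasing, starts with slope exactly one, and approaches $\Lambda/(1+\Lambda)$ with a correction of order $\Lambda^{-3}\ln\Lambda$, which excludes quantized steps. Its symmetry about $\Lambda=1$ turns out to be approximate, and at small flux it depends on the shape of the turnstile.
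\end{abstract}

\maketitle

\noindent
The chaotic sea of a Hamiltonian system with two degrees of freedom is usually cut into regions by cantori and by invariant manifolds of hyperbolic orbits. A trajectory crosses such a {\it partial barrier} only through the lobes of its {\it turnstile}. The area exchanged in each direction per iteration is the flux $\Phi$~\cite{MMP,Meiss}.

How much of this exchange survives quantization? MacKay, Meiss, and Percival proposed that the answer depends on $\Lambda=\Phi/h$~\cite{MMP}. Bohigas, Tomsovic, and Ullmo described the two sides by random matrices in which all states are weakly coupled~\cite{BTU}. Michler {\it et al.}~\cite{Michler} computed the weight $w$ that a wave packet eventually acquires behind an isolated barrier, relative to its classical value, and found
\begin{equation}\label{eq:old}
 w\approx\frac{\Lambda}{1+\Lambda}.
\end{equation}
They motivated this formula by a phenomenological $2\times2$ matrix. Their numerics also showed that two random matrices joined by $\Lambda$ channels reproduce it, whereas global coupling gives larger values. With an effective flux, the same curve describes 4D maps~\cite{Stoeber}. Analytical results on the eigenstates of two coupled chaotic systems exist for many weak channels and broken time-reversal symmetry~\cite{Tschersich}.

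Perfect channels, however, represent only integer values of $\Lambda$, and the whole lower half of the transition lies below the opening of the first one. It is therefore open why a turnstile should follow Eq.~\eqref{eq:old} for real $\Lambda$, how accurate this curve is, and which of its features are universal.

In this paper we answer these questions for two equally large, time-reversal symmetric chaotic regions modeled by random matrices. We reduce the transmitted weight of an arbitrary barrier to a scattering problem for one region, and prove that Eq.~\eqref{eq:old} is the sharp lower bound at given total transmission. We then take the barrier from the quantization of a turnstile and obtain the transition curve at every flux. We first present these results and then derive them.

Consider the quantum map $U=U_0\Uc$ on $\mathbb{C}^N\oplus\mathbb{C}^N$. As in Ref.~\cite{Michler}, $U_0=U_1\oplus U_2$ consists of two independent matrices from the circular orthogonal ensemble (COE). The barrier $\Uc$ is now {\it any} symmetric unitary matrix. The COE is invariant under $U_i\to VU_iV^T$ for unitary $V$. By the polar decomposition~\cite{Beenakker} we may thus assume
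\begin{equation}\label{eq:polar}
 \Uc=\begin{pmatrix} r&\ui t\\ \ui t&r\end{pmatrix},
\end{equation}
with diagonal blocks $t_c=\sqrt{T_c}$ and $r_c=\sqrt{1-T_c}$. The transmission eigenvalues $T_c\in[0,1]$ define the total transmission and the partition noise,
\begin{equation}
 g=\sum_cT_c,\qquad \nu=\sum_cT_c(1-T_c).
\end{equation}
Let $\mu_1$ and $\mu_2=1-\mu_1$ be the weights of a state in the two regions. We study the equipartition measure of the eigenstates $\psi_j$, with the entire regions as measuring boxes,
\begin{equation}\label{eq:def}
 w_N=\frac{2}{N}\Big\langle\sum_{j=1}^{2N}\mu_1[\psi_j]\,\mu_2[\psi_j]\Big\rangle .
\end{equation}
The spectrum of $U$ is almost surely simple, because its discriminant is analytic in $U_1,U_2$ and nonzero for generic diagonal ones. Hence $w_N$ also equals the long-time weight in region 2, averaged over a basis of initial states in region 1 and divided by the classical value $\frac12$.

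Our starting point is an exact relation to an open system. Take a single chaotic cavity with scattering matrix $S\in\text{COE}(n+1)$. Channel $0$ is an ideal probe, and channels $c=1,\dots,n$ end at the barrier, which returns the amplitude fraction $r_c$. A unit wave from the probe produces outgoing amplitudes $\alpha_c$ in front of the barrier and a reflected amplitude $s$,
\begin{equation}\label{eq:probe}
 \alpha=(1-S_{\bullet\bullet}r)^{-1}S_{\bullet0},\qquad s=S_{00}+S_{0\bullet}\,r\alpha .
\end{equation}
With $R=|s|^2$, unitarity gives
\begin{equation}\label{eq:flux}
 1-R=\sum_cT_c|\alpha_c|^2 .
\end{equation}
Closed channels may be omitted. Indeed, eliminating a channel with $r_c=1$ leaves a symmetric unitary matrix with an invariant distribution, i.e.\ again a COE matrix. We show that for every barrier and every $N$
\begin{equation}\label{eq:exact}
 w\le w_N\le\Big(1+\frac1N\Big)w,\qquad w:=\big\langle\sqrt{1-R}\big\rangle .
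\end{equation}
Thus $w$, which depends only on the nonzero $T_c$, is the transmitted weight of large regions.

Our main result for general barriers is
\begin{equation}\label{eq:main}
 \frac{\nu}{4(g+5)^2}\le(1+g)w-g\le\min\Big\{\sqrt{\nu},\frac{2\nu}{g^2-1}\Big\},
\end{equation}
where the last entry applies for $g>1$. So $w\ge g/(1+g)$, with equality if and only if every channel is fully open or fully closed. In addition,
\begin{gather}
 \frac{\sqrt g}{g+5}\le w\le\sqrt g,\label{eq:sqrt}\\
 \frac{\partial w}{\partial T_c}\ge\frac1{2(g+5)^2},\qquad
 w(T\cup T')\le w(T)+\sqrt{g'},\label{eq:mono}
\end{gather}
where $T'$ is any set of further channels with total transmission $g'$. By Eq.~\eqref{eq:mono}, $w$ and all these bounds extend to infinitely many channels with $g<\infty$, and $w$ is continuous in the $\ell^1$ norm of $T$.

Global coupling corresponds to many weak channels with $\nu\to g=\Lambda$. By Eq.~\eqref{eq:main} it lies above Eq.~\eqref{eq:old} at every flux, which accounts for the overestimate seen in Ref.~\cite{Michler}. Equation~\eqref{eq:sqrt} shows more. Any barrier with $g=\Lambda$ has $w$ of order $\sqrt\Lambda$ at small flux, so the linear onset of Eq.~\eqref{eq:old} cannot be obtained by equating quantum and classical flux.

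We therefore quantize the turnstile itself. Let the barrier be the line $p=0$ on a cylinder with $q\in[0,1)$. Let transport across it be due to the kick $p\to p-\mathcal V'(q)$ with
\begin{equation}
 \mathcal V(q)=\frac{\Phi}{2}\cos2\pi q .
\end{equation}
This carries one lobe of area $\Phi$ in each direction. It has the form of the separatrix map with a single harmonic~\cite{Chirikov}. The regions are spanned by the momentum states $p=(l+\frac12)h$ with $0\le l<N$ and $-N\le l<0$. We set
\begin{equation}\label{eq:kick}
 \Uc=\exp(-\ui\kappa C_N),\qquad\kappa=\frac{\Phi}{2\hbar}=\pi\Lambda,
\end{equation}
where $C_N$ is $\cos2\pi q$ restricted to these states. For $N\to\infty$ the $T_c$ become the squared singular values of the matrix $J_{j+k+1}(\kappa)$, $j,k\ge0$, of Bessel functions. Equation~\eqref{eq:exact} then defines a curve $w(\Lambda)$ without free parameters. It is strictly increasing and satisfies
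\begin{align}
 w(\Lambda)&=\Lambda+O(\Lambda^3|\ln\Lambda|), &&\Lambda\to0,\label{eq:small}\\
 w(\Lambda)&=\frac{\Lambda}{1+\Lambda}+A(\Lambda)\frac{\ln\Lambda}{\Lambda^3}, &&\Lambda\to\infty,\label{eq:large}
\end{align}
with $1/(8\pi^2)-o(1)\le A(\Lambda)\le1/\pi^2+o(1)$.

Both ends of Eq.~\eqref{eq:old} are thus recovered with the correct coefficients. They put $w=0.1$ and $w=0.9$ near $\Lambda=0.1$ and $\Lambda=9$, in agreement with the observed width. Quantized steps would deviate from the smooth curve by order $\Lambda^{-2}$ and are ruled out by Eq.~\eqref{eq:large}. The symmetry reported in Ref.~\cite{Michler} is not exact, since $w(\Lambda)+w(1/\Lambda)=1+\Lambda^2+O(\Lambda^3|\ln\Lambda|)$ for small $\Lambda$.

In order to derive Eq.~\eqref{eq:exact} we use spectral averaging. That eigenfunction statistics can be read off from an open system is familiar from the theory of delay times~\cite{Ossipov}. Replace $U_1$ by $\ue^{\ui\varphi}U_1$. The eigenphases then move with velocity $\ud\theta_j/\ud\varphi=\mu_1[\psi_j]$, so that
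\begin{equation}\label{eq:average}
 \int_0^{2\pi}\!\ud\varphi\sum_j\mu_1\mu_2=\int_0^{2\pi}\!\ud\theta\sum_{\varphi(\theta)}\mu_2 .
\end{equation}
The last sum runs over the $\varphi$ for which $\ue^{\ui\theta}$ is an eigenvalue. Put $\tilde U=\ue^{-\ui\theta}U_2$ and
\begin{equation}
 B=(\tilde U^\dagger-r)^{-1}t,\qquad K=r-tB .
\end{equation}
For almost every $\theta$ the eigenvalue equation for the two components of $\psi$ reads $\psi^{(2)}=\ui B\psi^{(1)}$ and $U_1K\psi^{(1)}=\ue^{\ui(\theta-\varphi)}\psi^{(1)}$. The matrix $K$ is symmetric and unitary, so there are $N$ solutions. Write $K=W^TW$ with unitary $W$. Then $WU_1KW^\dagger=WU_1W^T$ is a COE matrix independent of $U_2$. A randomly selected solution therefore has $\psi^{(1)}\propto W^\dagger\xi$, with $\xi$ uniform on the real unit sphere. Averaging Eq.~\eqref{eq:average} gives
\begin{equation}
 w_N=2\Big\langle\frac{\rho}{1+\rho}\Big\rangle,\qquad\rho=|BW^\dagger\xi|^2 .
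\end{equation}

We now exchange the roles of input and output. Using $t=(\tilde U^\dagger-r)B$ one finds
\begin{equation}
 \bar BK=(\tilde U-r)^{-1}(r\tilde U^\dagger-1)B=-\tilde U^\dagger B .
\end{equation}
Write $\tilde U=V^TV$ with $V$ Haar distributed. The last identity says that $M=\ui\bar VBW^\dagger$ is a real matrix. Since $M$ is square, $\rho=|M\xi|^2$ has the same distribution as $\xi^TMM^T\xi$. With $Z=VrV^T$ we have $\bar VB=(1-Z)^{-1}Vt$ and $Vt^2V^\dagger=1-ZZ^\dagger$. Hence
\begin{equation}
 MM^T=(1-Z)^{-1}+(1-Z^\dagger)^{-1}-1 .
\end{equation}
By the invariance of $Z$ we may replace $\xi$ by the first basis vector $e_1$. The Schur complement gives $[(1-Z)^{-1}]_{11}=1/(1-\sigma)$ with
\begin{equation}
 \sigma=Z_{11}+Z_{1\bullet}(1-Z_{\bullet\bullet})^{-1}Z_{\bullet1}.
\end{equation}
Here $|\sigma|\le1$, and the phase of $\sigma$ is uniform and independent of its modulus. So $\rho$ is distributed as $(1-|\sigma|^2)/|1-\sigma|^2$, and the phase average yields
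\begin{equation}\label{eq:finiteN}
 w_N=\Big\langle\frac{1-|\sigma|^2}{1-\text{Re}\,\sigma}\Big\rangle=\big\langle\sqrt{1-|\sigma|^2}\big\rangle .
\end{equation}

It remains to compare $\sigma$ with $s$. Keep all $n=N$ channels in Eq.~\eqref{eq:probe}. The polar decomposition of $S$ is $D^TS'D$, where $D=\ue^{\ui\vartheta}\oplus V$ is Haar distributed. The matrix $S'$ has the form of Eq.~\eqref{eq:polar} on channels $0$ and $1$, with reflection amplitude $\epsilon$, and is the identity on the others. The variable $y=1-\epsilon^2$ is independent of $D$ and has density $\frac N2y^{N/2-1}$~\cite{Beenakker}. Inserting this in Eq.~\eqref{eq:probe} gives $s=\ue^{2\ui\vartheta}(\epsilon-\sigma)/(1-\epsilon\sigma)$, i.e.
\begin{equation}
 \sqrt{1-R}=\sqrt{1-|\sigma|^2}\;\frac{\sqrt{1-\epsilon^2}}{|1-\epsilon\sigma|}.
\end{equation}
The phase average of $|1-\epsilon\sigma|^{-1}$ is at least $1$ by subharmonicity. It is at most $(1-\epsilon^2)^{-1/2}$ by the Cauchy--Schwarz inequality. As $\av{\sqrt{1-\epsilon^2}}=N/(N+1)$, Eq.~\eqref{eq:exact} follows.

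The average in Eq.~\eqref{eq:exact} can be made explicit. For one channel, $|S_{10}|$ is uniform on $[0,1]$ and $|S_{11}|^2=1-|S_{10}|^2$. Averaging $\sqrt T|S_{10}|/|1-rS_{11}|$ gives
\begin{align}
 w(T)&=\tfrac12\sqrt T\;{}_2F_1\big(\tfrac12,\tfrac12;2;1-T\big)\nonumber\\
 &=\tfrac2\pi\sqrt T\,\big[1+O(T|\ln T|)\big]\quad(T\to0).\label{eq:one}
\end{align}
For $n$ channels, put a barrier with $T_0=1/(1+\zeta^2)$ also in front of the probe. After averaging over the phase of $s$, its total transmission is $(1-R)/[1+\zeta^2(1-R)]$. The integral of this over $\zeta>0$ is $\frac\pi2\sqrt{1-R}$. Therefore
\begin{equation}\label{eq:quadrature}
 w=\frac2\pi\int_0^\infty\ud\zeta\sum_{c=1}^n\tau_{0c},
\end{equation}
where $\tau_{0c}$ is the mean transmission probability from channel $0$ to channel $c$ of a cavity with contacts $T_0,\dots,T_n$. This cavity is equivalent to the Hamiltonian model of chaotic scattering~\cite{Brouwer}, so $\tau_{0c}$ is the Verbaarschot--Weidenm\"uller--Zirnbauer triple integral~\cite{VWZ}. Equation~\eqref{eq:quadrature} reduces $w$ to quadratures for every barrier. We do not need it below.

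We now turn to Eq.~\eqref{eq:main}, omitting all closed channels. Define
\begin{equation}
 Y_m=\av{R^m},\qquad X_m=\av{|\alpha_c|^2R^m},\qquad x=r_c^2<1,
\end{equation}
where the dependence of $X_m$ and $x$ on $c$ is implied. The key is an inequality for each single channel,
\begin{equation}\label{eq:key}
 0\le X_{m-1}-\frac{Y_m}{2m}\le xX_m\qquad(m\ge1).
\end{equation}
To prove it, eliminate all channels except $0$ and $c$. This leaves a symmetric contraction
\begin{equation}
 \mathcal A=\begin{pmatrix}a&u\\u&b\end{pmatrix},\quad
 \alpha_c=\frac{u}{1-r_cb},\quad s=a+r_cu\alpha_c .
\end{equation}
Its distribution does not depend on $r_c$ and is invariant under $\mathcal A\to V\mathcal AV^T$, $V\in\text{U}(2)$. On polynomials in $a,u,b$, with the norm $\|f\|^2=\av{|f|^2}$, this action has the mutually adjoint ladder operators
\begin{equation}
 L_-=2u\partial_a+b\partial_u,\qquad L_+=2u\partial_b+a\partial_u,
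\end{equation}
with $[L_+,L_-]=2(a\partial_a-b\partial_b)$. Expand
\begin{equation}
 -\ln\det\big[1-\text{diag}(z,r_c)\mathcal A\big]=\sum_{m,j}f_{mj}z^mr_c^{\,j}.
\end{equation}
The polynomial $f_{mj}$ has degree $m+j$ and magnetic quantum number $m-j$. The determinant equals $(1-r_cb)(1-zs)$, so $s^m=m\sum_jf_{mj}r_c^{\,j}$ for $m\ge1$. Moreover $L_-s=2\alpha_c$ and $L_+s=2r_c\alpha_cs$. Homogeneous polynomials of different degree are orthogonal, and we obtain
\begin{gather}
 Y_m=m^2\sum_j\|f_{mj}\|^2x^j,\label{eq:Y}\\
 X_{m-1}=\frac14\sum_j\|L_-f_{mj}\|^2x^j,\quad
 xX_m=\frac14\sum_j\|L_+f_{mj}\|^2x^j.\nonumber
\end{gather}
The middle term of Eq.~\eqref{eq:key} is therefore $\frac14\sum_j\Delta_{mj}x^j$, with
\begin{align}
 \Delta_{mj}&=\|L_-f_{mj}\|^2-2m\|f_{mj}\|^2\nonumber\\
 &=\|L_+f_{mj}\|^2-2j\|f_{mj}\|^2 .\label{eq:Delta}
\end{align}
The second form follows from the commutator and proves the upper bound in Eq.~\eqref{eq:key}.

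For the lower bound we show $\Delta_{mj}\ge0$. We have $\Delta_{m0}=0$, and exchanging $a$ and $b$ gives $\Delta_{mj}=\Delta_{jm}$. So let $m\ge j\ge1$ and $k=m+j$. Put $a=y_1+\ui y_2$, $b=y_1-\ui y_2$, and $u=\ui y_3$. Then $\det\mathcal A=y\cdot y$, and SU(2) acts on $y\in\mathbb C^3$ by real rotations. Decompose
\begin{equation}
 \frac k2f_{mj}=\sum_{\ell=k,k-2,\dots}(y\cdot y)^{(k-\ell)/2}H_\ell(y)
\end{equation}
with harmonic polynomials $H_\ell$ of degree $\ell$. Let $\beta_\ell$ be the mean of $|H_\ell|^2$ on the real unit sphere. By Schur orthogonality and the addition theorem, the terms are orthogonal and have squared norms $\beta_\ell\omega_\ell$, where
\begin{equation}
 \omega_\ell=\Big\langle|y\cdot y|^k\,P_\ell\Big(\frac{|y|^2}{|y\cdot y|}\Big)\Big\rangle\le\omega_k .
\end{equation}
The inequality holds because the Legendre polynomials increase with $\ell$ at arguments $\ge1$. On the term $\ell=k$, the operator $L_+$ multiplies the squared norm by $2j(2m+1)$. Hence
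\begin{equation}\label{eq:top}
 \frac{k^2}{4}\Delta_{mj}\ge2j\,\omega_k\Big(2m\beta_k-\sum_{\ell<k}\beta_\ell\Big).
\end{equation}

The $\beta_\ell$ are universal numbers. For real unit $y$, the matrix $\text{diag}(\ue^{\ui\chi},\ue^{-\ui\chi})\mathcal A$ has determinant $1$ and trace $2y\cdot e$, where $e=(\cos\chi,-\sin\chi,0)$. Thus
\begin{equation}\label{eq:cheb}
 \frac k2\sum_{m+j=k}f_{mj}\,\ue^{\ui(m-j)\chi}=\cos\big[k\arccos(y\cdot e)\big].
\end{equation}
Define $\gamma_k=4^{-k}\binom{2k}{k}$ and $d_k=(2k+1)\gamma_k^2$. Both sequences decrease, and $d_1=\frac34$. The Chebyshev polynomial in Eq.~\eqref{eq:cheb} has mean square $\frac12-\frac1{2(4k^2-1)}<\frac12$ on the sphere. Its component with $\ell=k$ is $P_k(y\cdot e)/(2\gamma_k)$, which has mean square $1/(4d_k)\ge\frac13$. Parseval's identity in $\chi$ therefore gives $\sum_{\ell<k}\beta_\ell\le\frac16$ for each $f_{mj}$. The addition theorem, together with $P_k(\cos\chi)=\sum_{m+j=k}\gamma_m\gamma_j\ue^{\ui(m-j)\chi}$, gives $\beta_k=\gamma_m\gamma_j/(4d_k)$. Since $(2m+1)\gamma_m\gamma_j\ge d_m\ge d_k$, we get
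\begin{equation}
 2m\beta_k\ge\frac{m}{2(2m+1)}\ge\frac16 .
\end{equation}
So the right-hand side of Eq.~\eqref{eq:top} is nonnegative, which completes the proof of Eq.~\eqref{eq:key}. For $f_{11}=u^2$ one has $\beta_2=\frac4{45}$ and $\beta_0=\frac19$, while $\av{|a|^4}=\frac8{15}\omega_2$. Equation~\eqref{eq:top} then gives $\Delta_{11}\ge\frac14\av{|a|^4}$, i.e.
\begin{equation}\label{eq:strict}
 X_0-\tfrac12Y_1\ge\tfrac1{16}\,x\,\av{|a|^4}.
\end{equation}

We now sum over the channels. Equation~\eqref{eq:flux} implies $\sum_cT_cX_{m-1}=Y_{m-1}-Y_m$. Using $x\le1$, Eq.~\eqref{eq:key} becomes
\begin{equation}\label{eq:moments}
 \frac{g}{2m}Y_m\le Y_{m-1}-Y_m\le\frac g{2m}Y_m+Y_m-Y_{m+1}.
\end{equation}
For $m=1$ the right inequality gives $Y_1\ge2/(g+4)$. Now $a$ is the value of $s$ when $T_c$ is raised to $1$, which increases $g$ by at most $1$. Together with $\Delta_{10}=0$ this yields
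\begin{equation}\label{eq:u}
 \av{|u|^2}=\tfrac12\av{|a|^2}\ge\frac1{g+5}.
\end{equation}
Next we use the series $(1-R)^{-1/2}=\sum_{m\ge1}\gamma_{m-1}R^{m-1}$ and $1-\sqrt{1-R}=\sum_{m\ge1}\gamma_{m-1}R^m/(2m)$. They give
\begin{equation}\label{eq:delta}
 \delta:=w-g(1-w)=\sum_cT_c\sum_{m\ge1}\gamma_{m-1}\Big(X_{m-1}-\frac{Y_m}{2m}\Big).
\end{equation}
All terms are nonnegative. We keep $m=1$ and use Eqs.~\eqref{eq:strict} and \eqref{eq:u} with $\av{|a|^4}\ge\av{|a|^2}^2$. This is the lower bound in Eq.~\eqref{eq:main}.

For the upper bounds, note that $|u|^2+|b|^2\le1$, so $X_0=\av{|u|^2/(1-x|b|^2)}\le1$. Let $Q=\sum_cT_cx|\alpha_c|^2$, which obeys $Q\le1-R$ and $\av Q\le\nu$. Equations~\eqref{eq:key} and \eqref{eq:delta} give
\begin{equation}
 \delta\le\sum_cT_cx\sum_{m\ge1}\gamma_{m-1}X_m
 =\Big\langle\frac{RQ}{\sqrt{1-R}}\Big\rangle\le\sqrt\nu .
\end{equation}
The left inequality in Eq.~\eqref{eq:moments} shows that $Y_m\le Y_m^*=\prod_{i=1}^m2i/(2i+g)$. These are the moments of the density $\frac g2(1-R)^{g/2-1}$. Iterating the upper bound in Eq.~\eqref{eq:key}, we obtain
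\begin{equation}
 X_m\le\sum_{i>m}\frac{Y_i^*}{2i}=\frac{Y_m^*}{g}.
\end{equation}
For $g>1$ the mean of $R/\sqrt{1-R}$ in this density is $2g/(g^2-1)$. Hence $\delta\le2\nu/(g^2-1)$, and Eq.~\eqref{eq:main} is proved.

The remaining bounds follow quickly. Equation~\eqref{eq:flux} and concavity of the square root give
\begin{equation}
 \frac1{\sqrt g}\sum_cT_c\av{|\alpha_c|}\le w\le\Big(\sum_cT_cX_0\Big)^{1/2}.
\end{equation}
Averaging over the phase of $b$ shows $\av{|\alpha_c|}\ge\av{|u|}\ge\av{|u|^2}$, which proves Eq.~\eqref{eq:sqrt}. By Eq.~\eqref{eq:Y}, $1-w=\sum_m\gamma_{m-1}Y_m/(2m)$ is a power series in $x$ with nonnegative coefficients. Its linear coefficient is at least $\frac12\av{|u|^4}\ge1/[2(g+5)^2]$, which gives the first part of Eq.~\eqref{eq:mono}. For the second part, split the sum in Eq.~\eqref{eq:flux} into the channels of $T$ and $T'$, and bound $\sqrt{1-R}$ by the sum of the two square roots. The mean of the second root is at most $\sqrt{g'}$. The first root is the norm of a vector that is holomorphic in the reflection amplitudes of $T'$, so it is subharmonic in each of them. Its mean does not depend on their phases. It is therefore largest when these channels are closed, where it equals $w(T)$.

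We finally apply these results to the turnstile, Eq.~\eqref{eq:kick}. The off-diagonal block of $C_N^k$ has rank at most $k$ and norm at most $1$, and for $k\le N$ it is not affected by the truncation. Hence the transmission block of $\Uc$ converges in Hilbert--Schmidt norm to that of $\exp(-\ui\kappa\cos2\pi q)$, which is $J_{j+k+1}(\kappa)$ up to phases of rows and columns. The $T_c$ then converge in $\ell^1$, and $w_N\to w(\Lambda)$. The same matrix governs the melting of a domain wall in the XX chain~\cite{AKR,Moriya}. The total transmission is $g=\sum_{m\ge1}mJ_m^2(\kappa)$. The Bessel recurrences make its derivative telescope to $\ud g/\ud\kappa=\frac\kappa2(J_0^2+J_1^2)>0$, so that
\begin{equation}\label{eq:g}
 g=\frac{\kappa^2}2\big(J_0^2+J_1^2\big)-\frac\kappa2J_0J_1=\Lambda+O(1/\Lambda)
\end{equation}
for large $\Lambda$. The oscillating terms of order one cancel. The noise $\nu$ is the variance of the number of particles transferred in the XX chain after time $\kappa$. Antal, Krapivsky, and R\'akos found $\nu=\ln\kappa/(2\pi^2)+O(1)$~\cite{AKR}. Inserting both in Eq.~\eqref{eq:main} gives Eq.~\eqref{eq:large}.

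For the individual channels we use a representation known from the Plancherel measure~\cite{BOO},
\begin{equation}\label{eq:G}
 T_c=\frac{G_c^2}{1+G_c^2},\qquad
 G_{jk}=\int_0^{\kappa/2}\frac{y^j}{j!}\frac{y^k}{k!}\,\ud y,
\end{equation}
where $G_1\ge G_2\ge\dots$ are the eigenvalues of the matrix $G$. To check it, shift $q$ so that the kick is multiplication by $\ue^{\kappa(z-1/z)/2}$ with $z=\ue^{2\pi\ui q}$. Let $\mathcal H_+$ be spanned by the nonnegative powers of $z$, and let $\Pi_-$ project on the negative powers. The kick maps $\mathcal H_+$ onto $\ue^{-\kappa/(2z)}\mathcal H_+$. This space is the graph of the operator $f\mapsto-\ue^{-\kappa/(2z)}\Pi_-(\ue^{\kappa/(2z)}f)$ on $\mathcal H_+$. Its matrix element from $z^k$ to $z^{-j-1}$ is
\begin{equation}
 -\Big(\frac\kappa2\Big)^{j+k+1}\sum_{i=0}^j\frac{(-1)^i}{i!\,(j+k+1-i)!}=(-1)^{j+1}G_{jk}.
\end{equation}
So the $G_c$ are the tangents of the angles between $\mathcal H_+$ and its image, and the $T_c$ are their squared sines.

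The matrix $G$ is positive and increases with $\kappa$. Hence no $T_c$ ever decreases, and Eq.~\eqref{eq:mono} gives for $\Lambda'>\Lambda$
\begin{equation}
 w(\Lambda')-w(\Lambda)\ge\frac{g(\Lambda')-g(\Lambda)}{2[g(\Lambda')+5]^2}>0 .
\end{equation}
For small $\kappa$ the block $j,k\ge1$ of $G$ has trace $O(\kappa^3)$. By interlacing, $\sum_{c\ge2}G_c=O(\kappa^3)$ and $G_1=\kappa/2+O(\kappa^3)$. Equation~\eqref{eq:mono} then shows that $w(\Lambda)$ equals the one-channel result \eqref{eq:one} up to $O(\Lambda^3)$, with
\begin{equation}
 \sqrt{T_1}=\frac\pi2\Lambda+O(\Lambda^3).
\end{equation}
The factors $2/\pi$ and $\pi/2$ cancel, which proves Eq.~\eqref{eq:small}. The linear onset thus has a simple origin. Below one Planck cell the turnstile transmits $g\approx(\pi\Lambda/2)^2$, much less than the classical flux, and the eigenstates respond to the square root of this transmission.

The slope one is specific to a single sinusoidal pair of lobes. The kick $\mathcal V=\frac{\Phi}{2k}\cos2\pi kq$ distributes the same flux over $k$ pairs. It splits into $k$ copies of the previous problem with $\Lambda/k$ in place of $\Lambda$. At large flux Eq.~\eqref{eq:main} again gives Eq.~\eqref{eq:old}, with an error of order $\Lambda^{-3}\ln\Lambda$. At small flux Eq.~\eqref{eq:sqrt} gives a linear onset with
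\begin{equation}
 w\le\frac{\pi\Lambda}{2\sqrt k}\,\big[1+O(\Lambda^2)\big],
\end{equation}
whose slope is below one for $k\ge3$. So the lower end of the transition is not a function of $\Phi/h$ alone. It is also sensitive to tunneling. Additional channels of total transmission $g_{\text t}\le1$ raise $w$ to at least $\sqrt{g_{\text t}}/6$, which exceeds the turnstile value once $g_{\text t}\gg\Lambda^2$. This is consistent with the upward deviation at the smallest fluxes that Ref.~\cite{Michler} attributes to tunneling.

Our results assume that the mixing within each region is described by the COE, and the sinusoidal kick is a model for the turnstile. They are not statements about a particular deterministic map, and we have not evaluated Eq.~\eqref{eq:quadrature} numerically in the center of the transition. The dependence on the number of lobes could be tested with the designed maps of Ref.~\cite{Michler}. It would also be interesting to carry the bound \eqref{eq:main} over to chains and hierarchies of partial barriers, where ever smaller fluxes make the regime $\Phi<h$ the typical one.

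\begin{thebibliography}{99}
\bibitem{MMP} R.~S. MacKay, J.~D. Meiss, and I.~C. Percival, Physica D {\bf 13}, 55 (1984).
\bibitem{Meiss} J.~D. Meiss, Rev. Mod. Phys. {\bf 64}, 795 (1992).
\bibitem{BTU} O. Bohigas, S. Tomsovic, and D. Ullmo, Phys. Rep. {\bf 223}, 43 (1993).
\bibitem{Michler} M. Michler, A. B\"acker, R. Ketzmerick, H.-J. St\"ockmann, and S. Tomsovic, Phys. Rev. Lett. {\bf 109}, 234101 (2012); arXiv:1206.3118.
\bibitem{Stoeber} J. St\"ober, A. B\"acker, and R. Ketzmerick, Phys. Rev. Lett. {\bf 132}, 047201 (2024).
\bibitem{Tschersich} A. Tschersich and K.~B. Efetov, arXiv:cond-mat/9911284.
\bibitem{Beenakker} C.~W.~J. Beenakker, Rev. Mod. Phys. {\bf 69}, 731 (1997).
\bibitem{Chirikov} B.~V. Chirikov, Phys. Rep. {\bf 52}, 263 (1979).
\bibitem{Ossipov} A. Ossipov and Y.~V. Fyodorov, Phys. Rev. B {\bf 71}, 125133 (2005).
\bibitem{Brouwer} P.~W. Brouwer, Phys. Rev. B {\bf 51}, 16878 (1995).
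\bibitem{VWZ} J.~J.~M. Verbaarschot, H.~A. Weidenm\"uller, and M.~R. Zirnbauer, Phys. Rep. {\bf 129}, 367 (1985).
\bibitem{AKR} T. Antal, P.~L. Krapivsky, and A. R\'akos, Phys. Rev. E {\bf 78}, 061115 (2008).
\bibitem{Moriya} H. Moriya, R. Nagao, and T. Sasamoto, J. Stat. Mech. (2019) 063105.
\bibitem{BOO} A. Borodin, A. Okounkov, and G. Olshanski, J. Amer. Math. Soc. {\bf 13}, 481 (2000).
\end{thebibliography}

\end{document}
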